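\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\tO}{\tilde O}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\nbar}{\bar n}

\begin{document}

\title{Valley Polarization and Restored Superfluidity in a $p$-Orbital Bose Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosons condensed in the three $p$-band valleys of a triangular lattice have an $S^5$ manifold of mean-field ground states when their interaction is smooth. This system has been proposed as a ``failed superfluid'' with no Berezinskii-Kosterlitz-Thouless (BKT) phase. We show that the anisotropy of the valley masses reverses this conclusion, even without any intervalley scattering. For the quantum gas, the one-loop free energy is strictly concave in the valley populations, so that a single valley is selected and the two quadratic modes acquire a gap. For the classical field theory of the three valleys on a lattice, we prove that any non-zero anisotropy produces three valley-polarized phases at all sufficiently low temperatures. Each has algebraic phase coherence and a superfluid response that stays positive in the thermodynamic limit. The proof is non-perturbative and does not use reflection positivity.
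\end{abstract}

\maketitle

\section{Introduction}

Superfluidity in two dimensions depends on the topology of the order parameter. A single phase supports stable vortices, which bind in pairs at low temperature. On a larger, simply connected manifold the vortices can unwind. Motivated by experiments on helium films \cite{Nyeki}, Lieu, Ho, Lee and Coleman \cite{Lieu} proposed that such a manifold can arise from spatial structure alone. They considered a condensate in the three valleys of a $p$-band, with an interaction too smooth to scatter bosons between valleys. Its mean-field ground states form the sphere $S^5$. They found two quadratic gapless modes and a normal fluid density growing as $T\ln L$ in a system of size $L$, and concluded that there is no superfluid at any $T>0$. In this paper, we show that a superfluid does exist at low temperature, because the mass tensors of the three valleys are oriented differently.

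Two lines of work bear on this problem. The first concerns spins on a sphere. Polyakov's prediction \cite{Polyakov} that the O($N$) model with $N\ge3$ is disordered at every temperature has recently been proved on the square lattice \cite{OpenAI,Ding}. Garban and de Montgolfier \cite{GM} proved that an arbitrarily weak easy-plane anisotropy restores a BKT phase. This is the closest rigorous result to ours. Their anisotropy reduces the ground states to a circle, and their argument starts from the properties of energy minimizers. In the present problem the whole sphere remains degenerate. The easy plane has to be generated by fluctuations, and then chosen spontaneously from three equivalent planes.

The second line of work is order by disorder \cite{Villain}. Mass anisotropy is known to favor valley polarization in electron systems \cite{Abanin,Multivalley}. For continuous spins, entropic selection has been proved by combining spin-wave estimates with reflection positivity \cite{BCK,BCN}. Those proofs give discrete order, but not a BKT phase. Moreover, the mirrors of our lattice exchange valleys, and we know of no form of reflection positivity that applies here.

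We proceed as follows. Section \ref{sec:model} defines the quantum gas and its classical field theory. In section \ref{sec:oneloop}, we compute the one-loop splitting of the $S^5$ manifold for the quantum gas. In section \ref{sec:theorem}, we state our main result, a theorem for the classical field theory. Its proof occupies sections \ref{sec:regions} to \ref{sec:bkt} and two appendices. Section \ref{sec:conclude} discusses what remains open.

\section{The model}
\label{sec:model}

As in Ref.~\cite{Lieu}, we consider bosons of mean density $\nbar$ in the lower $p$-band of a triangular potential, and we neglect their decay out of this band. The band has minima at three $M$ points $\mathbf Q_i$, of length $Q$. Let $\epsilon_i(\bq)$ be the energy at $\mathbf Q_i+\bq$, measured from the minimum. We take a continuous, isotropic interaction $V_\bq\ge0$, with $V_0>0$ and $V_\bq=0$ for $q\ge Q/2$. This removes both the direct exchange and the superexchange between valleys that were identified in Ref.~\cite{Lieu}. A condensate with valley amplitudes $c_i$, $\sum_i|c_i|^2=1$, has density modulations only at wavevectors of length $Q$ or more. Its mean-field energy is therefore independent of $c\in S^5$.

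The functions $\epsilon_i$ are related by rotations, but they are not equal. For example, the tight-binding Hamiltonian for $\sigma$-bonded orbitals \cite{Wu} is $2t_\sigma\sum_\mu\cos(\mathbf k\cdot\hat e_\mu)\,\hat e_\mu\hat e_\mu^{T}$, where $\hat e_\mu$ are the three unit bond vectors. It is diagonal at an $M$ point, and its off-diagonal element is $O(q^2)$ nearby. Expanding the lower diagonal element gives
\begin{equation}\label{eq:mass}
\epsilon_i(\bq)=\tfrac38 t_\sigma\,(3q_\parallel^2+q_\perp^2)+O(q^4),
\end{equation}
with $q_\parallel$ along $\mathbf Q_i$. The two principal masses differ by a factor of three.

To study thermal fluctuations, we use the classical field theory of the three valley envelopes at fixed total density. We regularize it on a triangular lattice with bonds along the $\mathbf Q_\mu$. In lattice coordinates, the sites are $x\in\mathbb Z^2$ and the bond vectors are $a_1=(1,0)$, $a_2=(0,1)$, $a_3=(-1,-1)$. Each site carries a unit vector $z(x)\in S^5\subset\mathbb C^3$. A region $D$ has Boltzmann weight $e^{-H_D}$, with
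\begin{equation}\label{eq:H}
H_D=\beta\!\!\sum_{x,\,x+a_\mu\in D}\ \sum_{i=1}^3J_{i\mu}\,|z_i(x+a_\mu)-z_i(x)|^2 .
\end{equation}
Here $\beta\propto\nbar/T$. The couplings are positive, with $J_{i\mu}=J_\parallel$ for $\mu=i$ and $J_{i\mu}=J_\perp$ otherwise. The masses \eqref{eq:mass} correspond to $J_\parallel=4J_\perp$. All integrals over $z$ use the normalized uniform measure.

The ground states of \eqref{eq:H} are exactly the constant fields, so they form $S^5$ for any couplings. The model conserves each valley charge. It is also invariant under a $120^\circ$ rotation combined with a cyclic permutation of the valleys. For $J_\parallel=J_\perp$ it is the O(6) model.

\section{Order-by-disorder splitting}
\label{sec:oneloop}

We first treat the quantum gas at one loop, with $\hbar=k_B=1$. Let $\xi_i=|c_i|^2$, and let $f_i(\bq)$ be the matrix element of $e^{i\bq\cdot\mathbf r}$ between the Bloch states at $\mathbf Q_i$ and $\mathbf Q_i+\bq$. The discs of radius $Q/2$ around the three valleys are disjoint. Hence the density response of the non-interacting condensate has no cross terms between valleys, and equals $\nbar\sum_i\xi_i\chi_i$ with
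\begin{equation}
\chi_i(\bq,\omega)=\frac{2|f_i(\bq)|^2\epsilon_i(\bq)}{\omega^2+\epsilon_i(\bq)^2}.
\end{equation}
We have used time reversal, which maps each $M$ point to itself.

At each $\bq$ and Matsubara frequency $\omega$, the Bogoliubov interaction involves only the density fluctuation. It is thus a rank-one addition to the quadratic action. Taking the determinant, and writing $Y_i=\nbar V_\bq\chi_i$, we obtain the free energy per unit area
\begin{equation}\label{eq:oneloop}
F_1(\xi)=\text{const}+\frac T2\sum_\omega\!\int\!\frac{d^2q}{(2\pi)^2}\ln\Big(1+\sum_i\xi_iY_i\Big).
\end{equation}
The normal-ordering term is included in the constant: it is linear in $\xi$, with equal coefficients by rotational symmetry.

The logarithm is strictly concave, and mass anisotropy makes the $Y_i$ different at small $q$. Therefore $F_1(\xi)$ lies strictly above the weighted average of its values at the three single-valley states, except at those states themselves. These three values are equal by symmetry. So the minima are precisely the single-valley states, for every interaction in our class and at every temperature. A similar convexity argument is used for orbital models in Ref.~\cite{BCN}.

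Suppose that valley 1 is selected. The cost of moving a boson to the bottom of valley 2 is $\nbar^{-1}(\partial_{\xi_2}-\partial_{\xi_1})F_1$. Averaging the integrand over the mirror that exchanges these two valleys gives
\begin{equation}\label{eq:gap}
E_{\rm g}=\frac{T}{4\nbar}\sum_\omega\!\int\!\frac{d^2q}{(2\pi)^2}\frac{(Y_1-Y_2)^2}{(1+Y_1)(1+Y_2)}>0 .
\end{equation}
This is the one-loop gap of the two quadratic modes.

The gap decays only as a power of the interaction range $R$. Take $V_\bq=V_0\,v(qR)$ with $R$ large. At $\omega=0$ the integrand tends to $(\epsilon_1-\epsilon_2)^2/\epsilon_1\epsilon_2$ where $v>0$, so $E_{\rm g}$ is at least of order $T/\nbar R^2$. At $T=0$, rescaling $\bq$ and $\omega$ by $R$ gives $E_{\rm g}\propto R^{-3}$. By contrast, the splitting estimated in Ref.~\cite{Lieu} scales as $V_{Q/2}^2/V_0$. That contribution is present for the parameters used there, so \eqref{eq:oneloop} does not contradict their numerical selection of a three-valley state. It shows what remains when that contribution is removed.

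\section{Superfluidity at non-zero temperature}
\label{sec:theorem}

A one-loop calculation cannot settle the question in two dimensions. There is no condensate to expand around at $T>0$, and domain walls might destroy the polarization. We now give a non-perturbative answer for the model \eqref{eq:H}.

Let $\lambda$ be the largest even integer not exceeding $\beta^{1/30}$, and set
\begin{gather}
s=\lambda^5,\qquad w=\lambda^{14},\qquad \ell=\lambda^{17},\notag\\
\eta=\lambda^{-2},\qquad \rho=\beta^{-1}\ln^3\beta .
\end{gather}
We tile the lattice by \emph{blocks} of side $\ell$, and the blocks by \emph{cells} of side $s$. Distances are measured in the maximum norm. For a block $B$, let $B_t$ be the square of sites within distance $t$ of it, and let $B^+=B_\ell$. Define
\begin{equation}
u_i(x)=\max\{1-|z_i(x)|^2,\ \rho\}.
\end{equation}
A site is \emph{pinned} to valley $i$ if $u_i=\rho$. Pinning does not constrain the phases.

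Let $\Lambda_n$ be the central square of $(2n+1)^2$ blocks, and let $\Delta_n=\Lambda_{n+5}$. State $i$ is the Gibbs measure on $\Delta_n$ in which the collar $\Delta_n\setminus\Lambda_n$ is pinned to valley $i$. Its partition function is $\Xi^i_n$.

To define the superfluid response, take a smooth function $\psi$ supported in $(-\frac14,\frac14)^2$. Consider the transverse vector potential $(\partial_2,-\partial_1)\,\psi(x/L)$, where $L$ is the side of $\Lambda_n$, and let $A$ be its integral along a bond. We replace $z(x+a_\mu)$ by $e^{i\varepsilon A}z(x+a_\mu)$ in \eqref{eq:H} and set
\begin{equation}
\Upsilon_n=-\partial_\varepsilon^2\ln\Xi^i_n\big|_{\varepsilon=0}.
\end{equation}
This is the diamagnetic term minus the transverse current correlation, that is, the total response minus that of the normal fluid.

\medskip
\noindent\textbf{Theorem.} \emph{Let $J_\parallel\ne J_\perp$ and $\alpha>0$. For all sufficiently large $\beta$, each of the states $i=1,2,3$ has the following properties.}

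(a) \emph{For every $n$, the average of $\langle|z_i(x)|^2\rangle$ over $\Delta_n$ is at least $1-\beta^{-1/15}$.}

(b) \emph{For blocks $B,B'$ whose centers are $d\ell$ apart, $d\ge3$, let $G_n=\sum_{x\in B^+,\,y\in B'^+}\langle z(x)^\dagger z(y)\rangle$. Then}
\begin{equation}
c_\alpha d^{-\alpha}\le\liminf_{n\to\infty}G_n\le\limsup_{n\to\infty}G_n\le C_\beta\, d^{-c/\beta}.
\end{equation}

(c) \emph{For every $\psi$ as above,}
\begin{equation}
\liminf_{n\to\infty}\Upsilon_n\ge\alpha^{-1}\!\int|\nabla\psi|^2 .
\end{equation}

The collar occupies a vanishing fraction of the volume, so (a) gives three distinct phases with spontaneously broken rotational symmetry. Parts (b) and (c) say that they are superfluids.

Here and below, positive constants $c,C$ without subscripts depend only on $J_\parallel$ and $J_\perp$. The symbol $\tO$ hides such constants and fixed powers of $\ln\beta$. We always take $\beta$ large.

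The proof rests on a separation of scales. A wall between valleys costs about $\sqrt\beta\simeq\lambda^{15}$ per unit length. We show that a well-polarized region can be cut out and joined to another at a cost of only $\tO(\lambda^{14})$ per unit length, despite its massless phase fluctuations. This permits a Peierls argument. The polarized regions then contain a percolating network of strong bonds, which carries the superflow.

\section{Free energy of finite regions}
\label{sec:regions}

\subsection{Cutting and joining}

Write $z_i=r_ie^{i\theta_i}$, and let $e_i$ be the unit vector of valley $i$. Under the uniform measure, the phases are uniform and $(r_1^2,r_2^2,r_3^2)$ is uniform on a simplex. Each term of \eqref{eq:H} has the form $(r-r')^2+2rr'[1-\cos(\theta-\theta')]$. At fixed amplitudes, the phases therefore form three independent ferromagnetic XY models.

Let $\Omega_D(r)$ be the phase average of $e^{-H_D}$, and let $\Omega_{D,E}(r)$ be the same average with a set $E$ of bonds deleted. Let $\cA_E(r)$ be the energy of these bonds when all phases vanish. Then
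\begin{equation}\label{eq:cut}
\beta^{-C|E|}\le\frac{\Omega_D(r)}{\Omega_{D,E}(r)\,e^{-\cA_E(r)}}\le1 .
\end{equation}
The upper bound follows from $\cos\theta\le1$. For the lower bound, expand every bond weight $e^{K(\cos\theta-1)}$ in its Fourier series. All terms are non-negative. Keep those with zero harmonic on $E$, and use $e^{-K}I_0(K)\ge c(1+K)^{-1/2}$.

Thus cutting bonds never decreases the weight of an event. Conversely, suppose that we impose conditions on the amplitudes in two disjoint regions, including that both ends of every connecting bond are pinned to the same valley. Then \emph{joining} the regions lowers the logarithm of the weight by at most $\tO(1)$ per connecting bond, since $\beta\rho=\tO(1)$.

Let $\partial D$ be the set of sites of $D$ with a neighbor outside $D$. We define
\begin{equation}
Z^i(D)=\int e^{-H_D}\,\one[\partial D\text{ pinned to }i].
\end{equation}

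\subsection{Pinning a boundary}

Let $S\subset D$, and let $N$ be the set of sites of $D$ within distance $w$ of $S$. For a fixed valley $i$, say that $r'$ \emph{improves} $r$ if $r'=r$ outside $N$ and $u_i(r')\le u_i(r)$ on $N$.

\medskip
\noindent\textbf{Lemma 1.} \emph{There is $\kappa=\tO(\lambda^2)$ such that, for every bounded $F(r)\ge0$ that does not decrease under improvement,}
\begin{multline}\label{eq:pin}
\int e^{-H_D-\kappa\sum_Nu_i}F\\
\le e^{\tO(|N|)}\int e^{-H_D}F\,\one[S\text{ pinned to }i].
\end{multline}

\textit{Proof.} We use De Giorgi's slicing method. Let $m=\lceil C'\ln\beta\rceil$ with $C'$ a large constant, and let $d=\lfloor w/(m+2)\rfloor$. For $1\le k\le m$, let $\zeta_k(x)$ rise linearly from 0 to 1 as the distance of $x$ from $S$ goes from $kd$ to $(k+1)d$. Let $r^{(k)}$ be the unit vector along $(1-\zeta_k)e_i+\zeta_kr$. It improves $r$ and equals $e_i$ on $S$. The vector being normalized has length at least $1/\sqrt2$, so $|\nabla r^{(k)}|\le C|\nabla r|+C|\nabla\zeta_k|\sqrt{u_i}$.

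Let $E$ be the set of bonds touching $N$. Let $\cA_k$ be the amplitude energy of $r$ on the bonds lying within distance $kd$ of $S$. With $\kappa=C\beta/d^2$ we have
\begin{multline}
\cA_E(r^{(k)})-\cA_E(r)\\
\le C(\cA_{k+1}-\cA_k)-\cA_{k+1}+\kappa\sum_Nu_i .
\end{multline}
Suppose that $C(\cA_{k+1}-\cA_k)-\cA_{k+1}>|N|$ for every $k$. Then $\cA_2>|N|/C$, and $\cA_k$ grows by a factor $C/(C-1)$ at each step. This contradicts $\cA_{m+1}\le C\beta|N|$. Hence some $k$ has $\cA_E(r^{(k)})\le\cA_E(r)+|N|+\kappa\sum_Nu_i$.

At each site of $N$, now set $r_j'^2=(1-\beta^{-2})(r_j^{(k)})^2+\beta^{-2}y_j$, where $y$ is any point of the simplex with $1-y_i\le\rho$. These fields improve $r$ and are pinned on $S$. They have measure at least $\beta^{-C|N|}$, and their amplitude energy exceeds that of $r^{(k)}$ by at most $C|N|$.

Finally, fix the amplitudes outside $N$, which determine $\Omega_{D,E}$. By \eqref{eq:cut}, the remaining integral on the left of \eqref{eq:pin} is at most $\Omega_{D,E}$ times the supremum of $Fe^{-\cA_E-\kappa\sum_Nu_i}$. Apply the construction above to a near-maximizer. The lower bound in \eqref{eq:cut} then gives \eqref{eq:pin}. $\square$

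\subsection{Spin waves}

Let $m_b$ be the average of $z$ over a cell $b$, and let $\bar m_b$ be the vector of moduli of its three components. Put $W_b=\min_i|\bar m_b-e_i|^2$. For a union $G$ of cells, define the \emph{excess}
\begin{multline}
\cE_G=\sum_{b\subset G}\big(s^2W_b+H_b\one[H_b>s^3]\big)\\
+\beta\sum_{b\sim b'}|m_b-m_{b'}|^2 ,
\end{multline}
where the last sum is over pairs of cells of $G$ that share a side.

\medskip
\noindent\textbf{Lemma 2.} \emph{There are a constant $c_0>0$, a number $p_0(\beta)$ and $\delta=\tO(\lambda^{-5})$ such that, for every union $G$ of cells and every $i$,}
\begin{align}
\int e^{-H_G+c_0\cE_G}&\le e^{(p_0+\delta)|G|},\label{eq:U}\\
\int e^{-H_G}\,\one[G\text{ pinned to }i]&\ge e^{(p_0-\delta)|G|}.\label{eq:L}
\end{align}

This is the rigorous counterpart of \eqref{eq:oneloop}, and the only place where $J_\parallel\ne J_\perp$ is used. The proof is in Appendix \ref{app:cell}.

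\subsection{A reference free energy}

The error $\delta$ is proportional to the area, so Lemma 2 cannot be used inside large droplets. We need estimates whose errors are proportional to the perimeter. Fix a large torus $\TT$ made of blocks.

\medskip
\noindent\textbf{Lemma 3.} \emph{There are $p$ with $|p-p_0|\le\delta$ and $\sigma=\tO(\lambda^{14})$ such that, for every union $D\subset\TT$ of blocks and every $i$,}
\begin{align}
Z^i(D)&\ge e^{p|D|-\sigma|\partial D|},\label{eq:lower}\\
Z^i\big(D;\textstyle\sum_Du_i\le\eta|D|\big)&\le e^{p|D|+\sigma|\partial D|}.\label{eq:upper}
\end{align}
\emph{In \eqref{eq:upper}, the integral is restricted to the stated event. Only $p$ depends on $\TT$.}

\textit{Proof.} Add a field term $h\sum u_i$ to $H_\TT$, and call the partition function $Z_h$. At $h=0$, symmetry gives $\langle u_i\rangle\ge2/3$. At $h=1$, Jensen's inequality and Lemma 2 give $\langle u_i\rangle\le|\TT|^{-1}\ln(Z_0/Z_1)\le2\delta+\rho<\eta$. Choose $h\in(0,1)$ with $\langle u_i\rangle=\eta$, and let $\mu$ be the corresponding measure. With $\mathcal S$ its entropy relative to the uniform measure, define
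\begin{equation}
p=\frac{\mathcal S-\langle H_\TT\rangle_\mu}{|\TT|}=\frac{\ln Z_h}{|\TT|}+h\eta .
\end{equation}
By rotational symmetry, $h$ and $p$ can be taken the same for all $i$. The Gibbs variational principle and \eqref{eq:U} give $p\le p_0+\delta$, while \eqref{eq:L} gives $p\ge p_0-\delta$.

The translates of $D$ cover each site $|D|$ times. By Shearer's inequality \cite{Shearer} and translation invariance, the marginal of $\mu$ on $D$ has entropy at least $\mathcal S|D|/|\TT|$. Also $\langle H_D\rangle_\mu\le\langle H_\TT\rangle_\mu|D|/|\TT|$, since bond energies are non-negative. Take $S=\partial D$, so that $|N|\le Cw|\partial D|$. Using the marginal as a trial state, we get for $h'=0$ or $h'=h$
\begin{multline}
\ln\int e^{-H_D-h'\sum_Du_i-\kappa\sum_Nu_i}\\
\ge(p-h'\eta)|D|-\kappa\eta|N| .
\end{multline}
Since $\kappa\eta=\tO(1)$, Lemma 1 with $F=e^{-h'\sum_Du_i}$ yields
\begin{equation}\label{eq:field}
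Z^i_{h'}(D)\ge e^{(p-h'\eta)|D|-\sigma|\partial D|},
\end{equation}
where the subscript indicates the field. The case $h'=0$ is \eqref{eq:lower}.

Next, joining $D$ to its complement gives $Z^i_h(D)Z^i_h(\TT\setminus D)\le e^{\tO(|\partial D|)}Z_h$. Applying \eqref{eq:field} to the complement, we find $Z^i_h(D)\le e^{(p-h\eta)|D|+C\sigma|\partial D|}$. The left side of \eqref{eq:upper} is at most $e^{h\eta|D|}Z^i_h(D)$. Enlarging $\sigma$ completes the proof. $\square$

\section{Suppression of domain walls}
\label{sec:walls}

\subsection{Good blocks}

A \emph{ring} of a block $B$ is a set $\cR=B_{t+2w}\setminus B_t$, where $t$ is a positive multiple of $2w$ and $t+2w<\ell/2$. We call $B$ \emph{$i$-good} if it has a ring that satisfies two conditions:
\begin{enumerate}
\item $\sum_\cR u_i\le\eta\ell w$;
\item $\cR$ contains a square loop $\partial B_{t'}$ on which $u_i\le1/4$.
\end{enumerate}
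A block that is not $i$-good for any $i$ is \emph{bad}. In state $i$, sites outside $\Delta_n$ count as pinned to $i$.

Being $i$-good depends only on $u_i$ at distances less than $\ell/2$ from the block. It is preserved when $u_i$ is lowered, and it holds if all these sites are pinned to $i$. From now on, blocks are \emph{adjacent} if they share a side or a corner, and distances between blocks are counted in blocks. The loops of adjacent blocks always intersect. Hence adjacent good blocks belong to one and the same valley.

\medskip
\noindent\textbf{Lemma 4.} \emph{Every bad block has $\cE_{B^+}\ge c\lambda^{32}$. Every $i$-good block satisfies}
\begin{equation}\label{eq:good}
\sum_Bu_i\le C\lambda^2\cE_{B^+}+C\lambda^{-10}\ell^2 .
\end{equation}

The proof is deterministic and is given in Appendix \ref{app:blocks}.

\subsection{Contours}

A \emph{contour} $\gamma$ is a connected component of the set of blocks within distance 2 of a bad block. We write $|\gamma|$ for its number of blocks. Its \emph{hull} is $\gamma$ together with the finite components of its complement. Its \emph{rim} consists of its blocks that are adjacent to the complement. Rim blocks and their neighbors are good.

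We use two standard facts of planar topology \cite{FV,Timar}. The rim blocks facing any one component of the complement form a connected set, so they share a valley. The blocks outside all hulls also form a connected set, so in state $i$ they are $i$-good.

Bad blocks lie in $\Lambda_{n+1}$. The finite components of the complement of a contour lie in $\Lambda_{n-2}$, because from any block outside both $\gamma$ and $\Lambda_{n-2}$ one can move straight outwards without meeting $\gamma$. We list all connected sets of blocks in $\Lambda_{n+3}$ in order of non-increasing diameter.

\medskip
\noindent\textbf{Lemma 5.} \emph{There is $\tau=c\lambda^{32}$ such that, for all $i$ and $n$:}

(i) \emph{given which of the earlier sets in the list are contours, $\gamma$ is a contour with probability at most $e^{-\tau|\gamma|}$;}

(ii) $\langle\sum_{\Delta_n}u_i\rangle\le\eta|\Delta_n|/2$;

(iii) $\Xi^i_n\le2e^{p|\Delta_n|+\sigma|\partial\Delta_n|}$.

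\medskip
Part (ii) implies part (a) of the theorem. We prove the lemma by induction on $n$, keeping one torus, much larger than all the boxes involved, to define $p$. An induction on size is familiar from Pirogov-Sinai theory \cite{Zahradnik}. Here Lemma 3 takes the place of the cluster expansion.

\textit{Cutting out a contour.} Fix $\gamma$, and let $\mathcal C$ be the conditioning event in (i). Fix also the valley and a suitable ring for each rim block. There are at most $(3\ell)^{|\gamma|}$ choices. Let $\mathcal D$ be the event that $\mathcal C$ holds and $\gamma$ is a contour with these data.

Let $G$ be the union of $\gamma$ and the squares $B_t$ enclosed by the chosen rings. Let $U_j$ be the union of the finite components of the complement of $\gamma$ whose rim has valley $j$, and put $D_j=U_j\setminus G$. The rest of $\Delta_n\setminus G$ is the outer piece $D_0$, whose rim has some valley $j_0$.

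In each piece, let $S$ be the set of sites with a neighbor in $G$. The corresponding set $N$ lies in the chosen rings. Hence $|N|\le C\ell w|\gamma|$, and on $\mathcal D$ we have $\sum_Nu_j\le\eta\ell w|\gamma|$ for the valley $j$ of that piece. By Lemma 1, pinning $S$ therefore costs at most $\tO(\lambda^{31})|\gamma|$ in the logarithm of the weight.

On $D_0$, let $F$ be the indicator of the amplitude fields that improve, towards $j_0$, the restriction of some field in $\mathcal D$. Define
\begin{equation}
X=\int e^{-H_{D_0}}F\,\one[S\text{ pinned to }j_0].
\end{equation}

\textit{Upper bound.} The contour contains at least $|\gamma|/25$ bad blocks, together with their neighborhoods $B^+$. By Lemma 4, $\cE_G\ge c\lambda^{32}|\gamma|$. Also $\delta|G|=\tO(\lambda^{29})|\gamma|$. We cut all bonds leaving $G$, apply \eqref{eq:U} in $G$, and pin each piece. The weight of $\mathcal D$ is then at most
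\begin{equation}\label{eq:Dweight}
X\,e^{p|G|-c\lambda^{32}|\gamma|}\prod_{j=1}^3Z^j(D_j).
\end{equation}

If $D_j$ is non-empty, it lies in a translate of $\Lambda_{n'}$ with $n'=\min(n-2,|\gamma|)$. We complete it to the corresponding translate of $\Delta_{n'}$. To do so, fill $U_j\setminus D_j$ and the collar using \eqref{eq:L}, and fill $\Lambda_{n'}\setminus U_j$ using \eqref{eq:lower}. All interfaces have length at most $C\ell|\gamma|$. Joining these regions gives
\begin{equation}
\Xi^j_{n'}\ge Z^j(D_j)\,e^{p|\Delta_{n'}\setminus D_j|-\tO(\lambda^{31})|\gamma|}.
\end{equation}
Part (iii) for $n'<n$ now bounds $Z^j(D_j)$ by $e^{p|D_j|+\tO(\lambda^{31})|\gamma|}$. For $n\le1$ the inner pieces are empty, so no hypothesis is needed. In all cases, \eqref{eq:Dweight} is at most
\begin{equation}\label{eq:Dfinal}
X\,e^{p|\Delta_n\setminus D_0|-c\lambda^{32}|\gamma|}.
\end{equation}

\textit{Lower bound.} Let the core $\cK$ consist of the blocks of the hull at distance at least 5 from $\gamma$. Take any field on $D_0$ that contributes to $X$. Pin all of $\Delta_n\setminus(D_0\cup\cK)$ to $j_0$, and take any field on $\cK$ with $\partial\cK$ pinned to $j_0$. By \eqref{eq:L}, \eqref{eq:lower} and joining, these fields have weight at least
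\begin{equation}\label{eq:Cweight}
X\,e^{p|\Delta_n\setminus D_0|-\tO(\lambda^{31})|\gamma|}.
\end{equation}

They respect the collar. If $j_0=i$, this is because $\cK\subset\Lambda_n$ and $u_i$ has not increased outside $\cK$. If $j_0\ne i$, the loops of the outer rim cannot meet the collar. The hull then lies in $\Lambda_{n-1}$, and nothing outside $\Lambda_n$ has changed.

They also belong to $\mathcal C$. Compare with the original field in $\mathcal D$. Blocks outside the hull and not adjacent to it see no change. The outer rim and its outer neighbors remain $j_0$-good, since $u_{j_0}$ has not increased near them. Any other block of the hull is good unless it lies within distance 1 of $\cK$. Thus the contours outside the hull are unchanged. Apart from $\gamma$ itself, all contours created or destroyed lie strictly inside $\gamma$. They have smaller diameter, so they come later in the list.

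Dividing \eqref{eq:Dfinal} by \eqref{eq:Cweight} and summing over the data proves (i).

\textit{Closing the induction.} At most $C^k$ connected sets of $k$ blocks have a given block in their hull. By (i), a block therefore fails to be $i$-good with probability at most $Ce^{-\tau}$. Jensen's inequality and Lemma 2 give $c_0\langle\cE_{\Delta_n}\rangle\le2\delta|\Delta_n|$. We sum \eqref{eq:good} over the $i$-good blocks of $\Lambda_n$, and use $u_i\le1$ on its other blocks and $u_i=\rho$ on the collar. This gives
\begin{equation}
\Big\langle\sum_{\Delta_n}u_i\Big\rangle\le\tO(\lambda^{-3})|\Delta_n| ,
\end{equation}
which proves (ii). By Markov's inequality, the event $\sum u_i\le\eta|\Delta_n|$ then has probability at least $1/2$. So \eqref{eq:upper} gives (iii). $\square$

\section{Restoration of the BKT phase}
\label{sec:bkt}

We now condition on the amplitudes and study the phases. The strategy of finding a percolating network of strong XY bonds follows Refs.~\cite{GM,DG}. Our blocks grow with $\beta$, so we need a comparison that is uniform in their size. We make a direct comparison with the Villain model.

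\subsection{The network of good blocks}

Regard the blocks of $\Lambda_n$ as the vertices of a square lattice. Let $\omega$ be the set of its edges whose two ends are good. We claim that $\omega$ stochastically dominates independent bond percolation in which an edge is closed with probability $2e^{-\tau/8}$. General results of this type are given in Ref.~\cite{Spinka}; we include a short proof.

By Lemma 5(i), the contours can be coupled to lie within a family in which each $\gamma$ is present independently with probability $e^{-\tau|\gamma|}$. Replace each $\gamma$ by the set of at most $4|\gamma|$ edges touching it. Add each single edge independently, with odds $o=e^{-\tau/8}$. The probability that the union equals a set $E$ is proportional to $f(E)$, the sum over families with union $E$ of the product of their odds.

Let $e\notin E$, and take a family with union $E\cup\{e\}$. Remove its members containing $e$, and suppose that they covered $k$ other edges. Adding those of the $k$ single edges that are not already members gives a family with union $E$. For given removed members, this map is at most $2^k$-to-one, and it multiplies the weight of the remaining members by at least $o^k$. Hence
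\begin{equation}
1+\frac{f(E\cup\{e\})}{f(E)}\le(1+o)\prod_\gamma\Big[1+2e^{-\tau|\gamma|}\Big(\frac2o\Big)^{4|\gamma|}\Big],
\end{equation}
where the product is over the sets $\gamma$ that touch $e$. The right side is at most $1+2o$. So each edge lies in the union with probability at most $2o$, whatever the state of the other edges. This proves the claim.

\subsection{Comparison with the Villain model}

For an XY model with couplings $K_e\ge0$ and bond twists $A$, write $Z(A)$ for the partition function and $\Upsilon(A)=-\partial_\varepsilon^2\ln Z(\varepsilon A)|_0$. The Fourier expansion shows that $\Upsilon$ is the variance of the current coupled to $A$. It is a non-negative, gauge-invariant quadratic form, and it is at most $\sum_eK_eA_e^2$.

We use three inequalities. First, at $A=0$, the correlations $\langle\cos(\theta_x-\theta_y)\rangle$ are non-negative and increase with every coupling \cite{Ginibre}. Second, for all twists $A$ and angles $\phi$ \cite{MMP},
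\begin{equation}\label{eq:mmp}
\langle\cos(\theta_x-\theta_y+\phi)\rangle_A\le\langle\cos(\theta_x-\theta_y)\rangle_0 .
\end{equation}
This gives $\partial_{K_e}\ln[Z(A)/Z(0)]\le0$, so $\Upsilon$ also increases with every coupling. Third \cite{RSD,vEL},
\begin{equation}\label{eq:rsd}
Z(A)Z(A')\le Z(0)\sqrt{Z(A+A')Z(A-A')}.
\end{equation}
To see this, write the two sets of angles as $\varphi\pm\varphi'$. Each pair of cosines becomes a product. Expanding the exponential shows that $Z(A)Z(A')$ is a positive semidefinite kernel in the variables $(A\pm A')/2$. Then \eqref{eq:rsd} is the Cauchy-Schwarz inequality.

For each good block, choose its loop and a base site on that loop. For each edge of $\omega$, join the two base sites by a path along the two loops. It has at most $16\ell$ bonds, and the XY couplings of its valley are at least $c\beta$ along it. Each lattice bond is used by a bounded number of paths.

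We now lower couplings to separate these paths. A shared bond is split into parallel bonds. A site is split into copies by lowering an infinite coupling, which also allows us to lengthen a path. In this way each edge of $\omega$ becomes its own chain of exactly $16\ell$ bonds, with coupling $K=c\beta$. Each cluster of chains lies in a single valley. Correlations and responses can only have decreased. Integrating out the interior of a chain leaves the normalized edge weight
\begin{equation}
k(\theta)=\sum_m\big[I_m(K)/I_0(K)\big]^{16\ell}e^{im\theta}.
\end{equation}

Fix a small $g>0$, independent of $\beta$. Let $v_g(\theta)=\sum_me^{-gm^2/2}e^{im\theta}$ be the Villain weight, and let $q=\frac12\min v_g$. Define an even function $\nu$, of mean one, by
\begin{equation}\label{eq:mix}
v_g=q+(1-q)\,k*\nu .
\end{equation}
The Bessel recurrence gives $1\le I_{m-1}/I_m\le1+2m/K$ for $m\ge1$. Hence $1\le I_0/I_m\le e^{2m^2/K}$. Since $\ell/K\to0$ as $\beta\to\infty$, the Fourier series shows that $(1-q)\nu\to v_g-q$ uniformly. So $\nu$ is positive for large $\beta$.

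Equation \eqref{eq:mix} then represents the Villain model as a mixture of chain models. Each edge is either closed, or open with a twist $\phi_e$. Given the angles, the edges are closed independently, with probability at least $q/\max v_g$. This exceeds $2e^{-\tau/8}$ for large $\beta$. The set $\omega'$ of open edges is therefore stochastically dominated by $\omega$. Using \eqref{eq:mmp} and then monotonicity, we obtain
\begin{align}
\langle\cos(\theta_B-\theta_{B'})\rangle_{\rm Vil}
&\le\mathbb E\,\langle\cos(\theta_B-\theta_{B'})\rangle_{\omega'}\notag\\
&\le\mathbb E\,\langle\cos(\theta_B-\theta_{B'})\rangle_{\omega}\le\tfrac43G_n .
\end{align}
The last step keeps only the two base sites in $G_n$, all other terms being non-negative.

Fr\"ohlich and Spencer \cite{FS} proved that, for small $g$, the infinite-volume Villain correlation is bounded below by a power of the distance, with an exponent that vanishes as $g\to0$. This gives the lower bound in (b). The upper bound is the McBryan-Spencer bound \cite{McS}, applied at fixed amplitudes to XY couplings that are at most $C\beta$.

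\subsection{Superfluid response}

At fixed amplitudes, the partition function of each valley is even in $\varepsilon$. So $\Upsilon_n$ is the amplitude average of the sum of the three XY responses. It is therefore at least $\mathbb E\,\Upsilon_\omega(A^r)$, where $A^r$ is the sum of $A$ along each chosen path.

Let $A^0$ be the twist on the block lattice given by the difference of $\psi(x/L)$ across each edge, evaluated at the centers of the two neighboring plaquettes. The curl of our vector potential is $O(L^{-2})$. By Stokes' theorem, $A^r$ differs from $A^0$ by a gauge transformation and an error $O(\ell^2/L^2)$ on each edge. The response to this error is $O(\beta n^{-2})$. Since $\sqrt{\Upsilon_\omega}$ is a seminorm,
\begin{equation}
\liminf_n\Upsilon_n\ge\liminf_n\mathbb E\,\Upsilon_\omega(A^0).
\end{equation}

In the mixture \eqref{eq:mix}, $\nu$ is even. We may thus replace $Z_{\omega'}(\phi+A)$ by the mean of $Z_{\omega'}(\phi\pm A)$. By \eqref{eq:rsd}, this mean is at least $Z_{\omega'}(\phi)Z_{\omega'}(A)/Z_{\omega'}(0)$. It follows that
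\begin{equation}
\frac{Z_{\rm Vil}(A)}{Z_{\rm Vil}(0)}\ge\mathbb E\,\frac{Z_{\omega'}(A)}{Z_{\omega'}(0)} .
\end{equation}
Expanding to second order gives $\Upsilon_{\rm Vil}\le\mathbb E\,\Upsilon_{\omega'}\le\mathbb E\,\Upsilon_\omega$.

By duality, $\Upsilon_{\rm Vil}(A^0)$ is the variance of $\sum\nabla\mathsf h\cdot\nabla\psi$. Here $\mathsf h$ is the integer height field on the plaquettes, with weight $e^{-g\sum(\nabla\mathsf h)^2/2}$ and zero boundary values. We use the Fr\"ohlich-Spencer bound in the form proved by Wirth \cite{Wirth}. For small $g$, and any $\psi$ supported in a sub-square whose distance from the boundary is at least one eighth of the side,
\begin{equation}
\big\langle e^{\sum\nabla\mathsf h\cdot\nabla\psi}\big\rangle\ge e^{\sum(\nabla\psi)^2/4g}.
\end{equation}
Scaling $\psi$ to zero shows that the variance is at least $\sum(\nabla\psi)^2/2g$. This tends to $\int|\nabla\psi|^2/2g$. Taking $g\le\alpha/2$ proves (c) and completes the proof of the theorem. $\square$

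\section{Conclusions and outlook}
\label{sec:conclude}

We have shown that an $S^5$ manifold of ground states is not enough to prevent superfluidity. In the classical field theory, any anisotropy of the valley masses leads to spontaneous valley polarization, algebraic coherence and a positive superfluid response at low temperature. The one-loop free energy of the quantum gas selects the same states. A failed superfluid of this kind would require valleys with identical dispersions, which a smooth interaction cannot provide.

Our theorem concerns the lattice model \eqref{eq:H}. For the quantum Hamiltonian we have only the one-loop results \eqref{eq:oneloop} and \eqref{eq:gap}, and a proof in that setting remains open. We have also not located the transition, or determined whether valley order and superfluidity appear at the same temperature. We expect that the $T\ln L$ behavior found in Ref.~\cite{Lieu} survives as a crossover, up to the length at which the kinetic energy falls to $E_{\rm g}$. Equation \eqref{eq:gap} indicates that this length grows only as a power of the interaction range.

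\appendix

\section{Spin waves in a cell}
\label{app:cell}

In this appendix, we prove Lemma 2.

\textit{Gaussian integral.} Let $\varepsilon_i(k)=2\sum_\mu J_{i\mu}(1-\cos k\cdot a_\mu)$, where $k$ runs over the non-zero wavevectors of an $s\times s$ torus. The $120^\circ$ rotation is a symmetry of this torus, so $\sum_k\ln\varepsilon_i$ is independent of $i$. For $\hat z\in S^5$ and $\xi_i=|\hat z_i|^2$, define
\begin{align}
p_0&=\frac52\ln\frac\pi\beta-3\ln\pi-\frac5{2s^2}\sum_k\ln\varepsilon_1,\\
\Phi(\hat z)&=\frac1{2s^2}\sum_k\Big[\ln\sum_i\frac{\xi_i}{\varepsilon_i}-\sum_i\xi_i\ln\frac1{\varepsilon_i}\Big].
\end{align}
The ratios $\varepsilon_i/\varepsilon_j$ lie between two positive constants. For $i\ne j$, they differ from one on an open set of wavevectors, because $J_\parallel\ne J_\perp$. Each bracket is comparable to $\sum_{i<j}\xi_i\xi_j(\varepsilon_i/\varepsilon_j-1)^2$, by Taylor's formula for the logarithm. For large $s$ it follows that
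\begin{equation}\label{eq:Phi}
c\,(1-\max_i\xi_i)\le\Phi(\hat z)\le C(1-\max_i\xi_i).
\end{equation}

Fix the value $\hat z$ at one site of a cell. Let $v(x)$ be the projection of $z(x)$ on the five-dimensional real tangent space at $\hat z$. Near $\hat z$ the uniform measure is $\pi^{-3}(1-|v|^2)^{-1/2}d^5v$. Let $H^{\rm per}(v)$ be the quadratic form \eqref{eq:H} on the cell with periodic boundary conditions. At wavevector $k$, it is $\beta$ times the restriction of the $6\times6$ matrix $M=\operatorname{diag}(\varepsilon_i)\otimes\one_2$ to the tangent space. This restriction has determinant
\begin{equation}
\det M\;\hat z^{T}M^{-1}\hat z=\prod_i\varepsilon_i^2\,\sum_j\frac{\xi_j}{\varepsilon_j},
\end{equation}
with $\hat z$ viewed as a real vector. Fixing $v=0$ at one site removes the zero mode, with Jacobian $s^{-5}$. Hence
\begin{equation}\label{eq:gauss}
\int\prod_x\frac{d^5v(x)}{\pi^3}\,e^{-H^{\rm per}(v)}=e^{s^2[p_0-\Phi(\hat z)]+\tO(1)} .
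\end{equation}

\textit{Upper bound.} Let $P_b=\beta\sum|m_b-y|^2$, where $y$ runs over the averages of $z$ on the four sides of $b$. Applying the Cauchy-Schwarz inequality along rows and columns gives $P_b\le CH_b$. For facing sides of two cells, $\beta|y-y'|^2$ is at most $C$ times the energy of the bonds between them. For small $c_0$, the integrand of \eqref{eq:U} is therefore bounded by the product over cells of
\begin{equation}\label{eq:cellfactor}
\exp\big(-H_b+3c_0P_b+c_0s^2W_b+c_0H_b\one[H_b>s^3]\big).
\end{equation}
If $H_b>s^3$, this is at most $e^{-s^3/3}$, which is much smaller than $e^{p_0s^2}$.

Two sites of a cell are joined by at most $2s$ bonds, so
\begin{equation}\label{eq:osc}
|z(x)-z(y)|^2\le CsH_b/\beta .
\end{equation}
If $H_b\le s^3$, all the $z(x)$ thus lie within $C\lambda^{-5}$ of $\hat z$. Then $|\nabla z-\nabla v|\le C\lambda^{-5}|\nabla v|$, and the Jacobian is $1+O(\lambda^{-10})$ per site. By \eqref{eq:Phi}, we also have $c_0W_b\le\Phi(\hat z)+C\lambda^{-5}$ for small $c_0$. Finally,
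\begin{equation}
(H_b-3c_0P_b)(z)\ge(1-C\lambda^{-5})\,\mathcal Q(v),
\end{equation}
where $\mathcal Q=H_b-7c_0P_b\ge H_b/2$.

The quadratic forms $\mathcal Q$ and $H^{\rm per}$ differ by a form of rank $O(s)$. Each added periodic bond is bounded by $CsH_b$, so $\mathcal Q\ge H^{\rm per}/Cs^2$. Therefore $\det\mathcal Q\ge(Cs^2)^{-Cs}\det H^{\rm per}$. By \eqref{eq:gauss}, the integral of \eqref{eq:cellfactor} is at most $e^{s^2[p_0+\tO(\lambda^{-5})]}$. This proves \eqref{eq:U}.

\textit{Lower bound.} In each cell, restrict to $|\hat z-e_i|^2\le\rho/100$. This set has measure at least $\beta^{-C}$, and $\Phi\le C\rho$ on it. Restrict also to $|v(x)|^2\le\rho/100$ at every site. Then $|z(x)-e_i|^2\le\rho$, so the cell is pinned, and $H_b(z)\le(1+C\lambda^{-5})H^{\rm per}(v)$.

Under the Gaussian measure defined by the last expression, each $v(x)$ has variance at most $C\beta^{-1}s^{-2}\sum_k\varepsilon_1^{-1}\le C\beta^{-1}\ln\beta$. Since $\rho=\beta^{-1}\ln^3\beta$, the restriction on $v$ holds with probability at least $1/2$. Each of the $O(s)$ bonds leaving the cell has energy at most $C\beta\rho=\tO(1)$. Equation \eqref{eq:gauss} now gives \eqref{eq:L}. $\square$

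\section{Geometry of good blocks}
\label{app:blocks}

In this appendix, we prove Lemma 4. By \eqref{eq:osc}, the squared oscillation of $z$ in a cell $b$ is at most $C\lambda^{-10}+C\lambda^{-25}\cE_b$. Since $u_i\le\rho+|r-e_i|^2$, it follows that
\begin{equation}\label{eq:usum}
\sum_{x\in b}u_i\le Cs^2|\bar m_b-e_i|^2+Cs^2\lambda^{-10}+C\cE_b .
\end{equation}

\textit{Chains of cells.} Let $\Pi$ be a row or a square loop of at least $\ell/s$ cells, with $\cE_\Pi\le c_1\lambda^{20}$ for a small constant $c_1$. We claim that there is a valley $i$ such that $u_i\le1/4$ at every site of $\Pi$, and $W_b=|\bar m_b-e_i|^2$ in every cell of $\Pi$.

We use the Modica-Mortola estimate. The function $\sqrt W$ is 1-Lipschitz, so for consecutive cells
\begin{equation}
|W_b-W_{b'}|\le\frac{s^2(W_b+W_{b'})+\beta|m_b-m_{b'}|^2}{s\sqrt\beta}.
\end{equation}
As $s\sqrt\beta\ge\lambda^{20}$, the total variation of $W$ along $\Pi$ is at most $2c_1$. Its minimum is at most $\cE_\Pi/s\ell\le c_1\lambda^{-2}$. So $W\le1/100$ throughout. The steps $|m_b-m_{b'}|$ and the oscillations within cells tend to zero as $\beta\to\infty$. Hence the nearest valley cannot change along $\Pi$, and the claim follows.

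\textit{Bad blocks.} Suppose that $\cE_{B^+}\le c_2\lambda^{32}$, with $c_2$ much smaller than $c_1$. The block has at least $c\ell/w$ disjoint rings, so one of them has $\cE_\cR\le Cc_2\lambda^{29}$. This ring consists of $2w/s$ concentric loops of cells. Among the outer half of these, one loop $\Pi$ has $\cE_\Pi\le(s/w)\cE_\cR\le c_1\lambda^{20}$. The claim provides a valley $i$ and a loop of sites with $u_i\le1/4$.

Tile $\cR$ by squares of side $2w$. In each square, $\Pi$ contains a straight segment at least half as long as the side. We apply the Cauchy-Schwarz inequality first along lines perpendicular to this segment, and then along lines parallel to it. This gives
\begin{equation}
s^2\sum_{b\subset\cR}|\bar m_b-e_i|^2\le\frac{Cw}s\,\cE_\Pi+\frac{Cw^2}\beta\,\cE_\cR\le C\cE_\cR .
\end{equation}
By \eqref{eq:usum}, $\sum_\cR u_i\le Cc_2\lambda^{29}+C\lambda^{-10}\ell w$. For small $c_2$ this is less than $\eta\ell w=\lambda^{29}$, so $B$ is $i$-good. This proves the first statement.

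\textit{Good blocks.} Let $B$ be $i$-good. Extend each of its $\ell/s$ rows of cells across $B^+$. Every extended row $\Pi$ meets the loop on which $u_i\le1/4$. If $\cE_\Pi\le c_1\lambda^{20}$, the valley given by the claim must therefore be $i$. Then \eqref{eq:usum} gives $\sum_\Pi u_i\le C\cE_\Pi+C\lambda^{-10}s\ell$. Otherwise, $\sum_\Pi u_i\le3s\ell\le C\lambda^2\cE_\Pi$. Summing over the rows proves \eqref{eq:good}. $\square$

\end{document}
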